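# A short proof for largest popular matchings with multiple partners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandl and Kavitha proved that a maximum-size popular matching in a bipartite many-to-many instance with strict preferences can be computed in linear time. We give a self-contained proof of about one page. Every vertex grades its edges −1, 0 or 1, and the matching consists of the edges whose two grades have positive sum. Two rules find the grades. One inequality, summed over the vertices, then gives both popularity and maximum size.

## 1. The theorem

Let $G=(A\cup B,E)$ be a bipartite graph with $n$ vertices and $m$ edges. The vertices in $A$ are *students* and those in $B$ are *courses*. For $X\subseteq E$, let $X(v)$ be the set of edges of $X$ at $v$. Each vertex $v$ has an integer capacity $c(v)\ge1$ and a strict preference order $\succ_v$ on $E(v)$, given as a list. A *matching* is a set $M\subseteq E$ with $|M(v)|\le c(v)$ for all $v$.

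We use the voting rule of Brandl and Kavitha [2]. To compare matchings $M$ and $N$, a vertex $v$ takes the sets $M(v)\setminus N(v)$ and $N(v)\setminus M(v)$. It pads the smaller one with blanks $\bot$, which are worse than every edge, and pairs off the two sets. A pair $(f,e)$, with $f$ from the side of $M$, *scores* $+1$ if $f\succ_v e$ and $-1$ otherwise. Let $\Delta_v(M,N)$ be the least total score over all such pairings, and put
$$\Delta(M,N)=\sum_v\Delta_v(M,N).$$

A matching $M$ is *popular* if $\Delta(M,N)\ge0$ for all matchings $N$. A matching $N$ is *weakly popular* if $\Delta(M,N)\le0$ for all matchings $M$. Reversing a pairing negates its score, so $\Delta(M,N)\le-\Delta(N,M)$. Hence every popular matching is weakly popular.

**Theorem.** *In $O(n+m)$ time one can compute a matching $M$ such that every matching $N$ satisfies*
$$\Delta(M,N)\;\ge\; s(N):=\sum_{v}\max\{0,\ |N(v)|-|M(v)|\}.\tag{1}$$
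*In particular, $M$ is a maximum-size popular matching, and it has maximum size even among weakly popular matchings.*

The last sentence follows at once from (1). Since $s(N)\ge0$, the matching $M$ is popular. If $N$ is weakly popular, then (1) forces $s(N)=0$. So $|N(v)|\le|M(v)|$ for every $v$, and $|N|\le|M|$.

### Previous proofs

Popularity was introduced by Gärdenfors [6]. For unit capacities, Huang and Kavitha [7] found a maximum-size popular matching in polynomial time. Kavitha [10] achieved linear time with a two-level version of the Gale–Shapley algorithm [5]. Her analysis uses a characterization of popularity by forbidden alternating paths and cycles. Nasre and Rawat [11] treated a many-to-one model.

The many-to-many theorem is due to Brandl and Kavitha [2]. Their proof clones each vertex, adds last-resort vertices, and embeds every rival matching in the resulting weighted graph. It then exhibits a dual solution of a linear program and applies complementary slackness.

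The shortest earlier argument I know is that of Csáji, Király and Yokoi [3, Section 5], who build on Kamiyama [9] and allow matroid constraints. It starts from a stable solution of an instance with two copies of every edge. It decomposes the symmetric difference with a rival into paths and cycles, derives five conditions from stability, and counts level changes along each component. A further argument on paths handles larger rivals. Linear time for ordinary capacities needs a separate implementation.

### What is new

The contribution is the proof in Sections 2 and 3. It works in $G$ itself and invokes no outside result, not even the existence of stable matchings. It uses no copies of vertices or edges, no alternating paths and no linear program. Each vote is bounded using data at the voting vertex alone, and maximality needs no separate argument. I do not treat matroid constraints.

Some underlying ideas are borrowed. The two sweeps below are Kavitha's two levels [10], recorded as counts of proposals and rejections. Giving each edge one weight for each side follows Frank's weight splitting [4]. Adjusting such weights in unit steps appears in auction algorithms for matroid intersection [1], and Huang and Kobayashi [8] relate auctions for that problem to Gale–Shapley. Inequality (1) is not stated in [2], but it can be extracted from the slack in the dual solution there.

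## 2. Finding the grades

Each vertex $v$ keeps a *grade* $g_v(e)\in\{-1,0,1\}$ for each $e\in E(v)$. At all times, $M$ denotes the set
$$M=\{e=ab\in E:\ g_a(e)+g_b(e)\ge1\}.\tag{2}$$
Initially students grade every edge $-1$ and courses grade every edge $1$, so $M=\emptyset$. Make the following moves, in any order, until neither is possible.

> **Raise.** A student $a$ with $|M(a)|<c(a)$, whose grades are not all $1$, adds $1$ to her grade of the best of her lowest-graded edges.
>
> **Lower.** A course $b$ with $|M(b)|>c(b)$ subtracts $1$ from its grade of the worst of its highest-graded edges.

Thus a student sweeps through her list from best to worst and then starts again. A course does the same from worst to best. Grades stay in $\{-1,0,1\}$, because a student whose grades are all $1$ does not move, and a course whose grades are all $-1$ has no edge in $M$.

**Lemma 1.** *The process takes $O(n+m)$ time. At the end, $M$ is a matching and every vertex $v$ satisfies:*

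- **(a)** *If $e\succ_v e'$, then $0\le g_v(e)-g_v(e')\le1$.*
- **(b)** *If $|M(v)|<c(v)$, then all grades of $v$ equal $1$.*

*Proof.* Each of the $2m$ grades changes at most twice, so there are at most $4m$ moves. Store each vertex's position in its sweeps, the numbers $|M(v)|$, and a list of the vertices that can move. A move affects these data only at the two ends of one edge, so it takes constant time.

By the order of the sweeps, the grades of a vertex, read from best edge to worst, always have the form $k+1,\dots,k+1,k,\dots,k$. This gives (a).

A student gains edges only through her own moves, at most one per move, and she moves only when below capacity. So she never exceeds her capacity. At the end no course exceeds its capacity, so $M$ is a matching.

A course loses edges only through its own moves, at most one per move, and it moves only when above capacity. So a course that ends below capacity has never moved, and its grades are all $1$. A student who ends below capacity also has all grades $1$, since otherwise she could move. This gives (b). ∎

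## 3. Counting the votes

**Lemma 2.** *Suppose grades in $\{-1,0,1\}$ define a matching $M$ by (2), and (a) and (b) hold at every vertex. Then (1) holds for every matching $N$.*

*Proof.* Fix an arbitrary pairing at each vertex. A pair at $v$ is of one of three kinds.

- **Two edges $(f,e)$.** If $f\succ_v e$, the score is $1$, and $g_v(f)-g_v(e)\le1$ by (a). Otherwise the score is $-1$, and $g_v(f)-g_v(e)\le0$ by (a). Either way,
$$\text{score}\ \ge\ \bigl(2g_v(f)-1\bigr)-2g_v(e).$$

- **A pair $(f,\bot)$.** Since $g_v(f)\le 1$,
$$\text{score}=1\ \ge\ 2g_v(f)-1.$$

- **A pair $(\bot,e)$.** Here $|M(v)|<|N(v)|\le c(v)$, so $g_v(e)=1$ by (b). Hence
$$\text{score}=-1=1-2g_v(e).$$

Add these bounds over all pairs at all vertices. There are exactly $s(N)$ pairs of the third kind. Each edge of $M\setminus N$ or $N\setminus M$ occurs in exactly one pair at each of its two ends. So the total score is at least
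$$s(N)\;+\;2\sum_{f=ab\in M\setminus N}\bigl(g_a(f)+g_b(f)-1\bigr)\;-\;2\sum_{e=ab\in N\setminus M}\bigl(g_a(e)+g_b(e)\bigr).$$
By (2), every term of the first sum is at least $0$ and every term of the second is at most $0$. The total score is therefore at least $s(N)$, whichever pairings were chosen. ∎

Lemmas 1 and 2 prove the Theorem. The remaining sections are not needed for it.

## 4. The other results of Brandl and Kavitha

The further properties of $M$ proved in [2] follow from (1) and the bound
$$s(N)\ \ge\ \sum_v\bigl(|N(v)|-|M(v)|\bigr)\ =\ 2\bigl(|N|-|M|\bigr).\tag{3}$$

**$M$ defeats every larger matching.** If $|N|>|M|$, then (1) and (3) give $\Delta(M,N)>0$. Since $\Delta$ uses the pairings least favourable to $M$, the matching $M$ is a maximum-size popular matching under every rule for choosing the pairings.

**Rural hospitals property.** We saw that every weakly popular $N$ has $|N(v)|\le|M(v)|$ for all $v$. If also $|N|=|M|$, equality holds at every vertex. So all maximum-size popular matchings fill each vertex to the same extent.

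**$M$ has at least two thirds of the size of any matching $N$.** At most $2|M|$ pairs contain an edge of $M$. The other $s(N)$ pairs each score $-1$. Thus
$$s(N)\le\Delta(M,N)\le2|M|-s(N).$$
With (3), this gives $|M|\ge s(N)\ge2(|N|-|M|)$, that is, $|M|\ge\frac23|N|$.

The statements in [2] about stable matchings need only the standard argument, which we include for completeness. If $S$ is pairwise stable, each edge $e\in N\setminus S$ has an end that is full in $S$ and prefers all its edges of $S$ to $e$. So the two pairs containing $e$ have total score at least $0$. All remaining pairs have the form $(f,\bot)$ and score $1$, and such a pair exists if $|N|<|S|$. Hence $S$ is popular, and no smaller matching is weakly popular.

## 5. The two-level Gale–Shapley algorithm

Lemma 2 also proves the correctness of the specific algorithm in [2], which runs as follows.

Every edge $e$ has two copies, $e^0$ and $e^1$. A student lists her level-0 copies before her level-1 copies, and a course lists its level-1 copies before its level-0 copies. Within a level, both use their original preferences.

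A student below capacity advances through her list, skipping deleted copies and proposing along the others. The course accepts the proposed copy. If this copy is $e^1$ and the course already holds $e^0$, then $e^1$ replaces $e^0$. If the course is now above capacity, it drops its worst copy. Then, if it is full, it deletes every copy ranked below the worst one it holds. The algorithm stops when every student is full or has finished her list. It outputs the matching $M_0$ of edges that have a held copy.

**Proposition.** *The matching $M_0$ satisfies (1) in place of $M$.*

*Proof.* At termination, for $e=ab$, let $x(e)$ be the number of copies of $e$ that $a$ has passed, by proposing or skipping. Let $y(e)$ be the number of copies that $b$ has deleted. Put
$$g_a(e)=x(e)-1,\qquad g_b(e)=1-y(e).$$

The passed copies form an initial segment of the student's list, and the deleted copies form a final segment of the course's list. This gives (a). A student below capacity has passed all her copies. A course below capacity has never been full, so it has deleted nothing. This gives (b).

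For (2), we must show that $e\in M_0$ exactly when $x(e)>y(e)$. The copy $e^i$ is passed exactly when $i<x(e)$, and deleted exactly when $i<y(e)$. A held copy is passed and not deleted, so $e\in M_0$ implies $x(e)>y(e)$.

Conversely, suppose $x(e)>y(e)$. Then the last passed copy of $e$ is not deleted, so it was proposed. It was never replaced, because it is the last copy passed. It was never dropped, because a dropped copy is deleted at once. So it is held, and $e\in M_0$. Lemma 2 now applies. ∎
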